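\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\bydef}{\overset{\rm def}{=}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}
\title[Short proofs for the two-layer model]{Weak and Rotating Solutions of the Two-Layer Quasi-Geostrophic Model: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

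\begin{abstract}
Hassainia and Houamed proved two theorems on the two-layer quasi-geostrophic system: global well-posedness for bounded integrable vorticities, and bifurcation of $m$-fold rotating patches from two concentric discs. We give short, self-contained proofs of both.

For the first, we truncate the kernel and apply Gronwall's lemma in a dual Lipschitz norm, so that only Lipschitz flows appear. For the second, we solve the equation for the stream function among merely continuous boundaries. The linearized operator is then a constant matrix plus a compact operator, and no H\"older estimate of singular integrals on the boundary is needed. Dirichlet's principle gives the monotonicity of the spectrum. The argument works for every thickness ratio, and it also covers spectral collisions, which we show can occur for infinitely many radii.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

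This paper concerns Phillips' two-layer model
\begin{equation}\label{EQ}\tag{QS2L}
\left\{
\begin{array}{ll}
\partial_t\omega_k+v_k\cdot\nabla\omega_k=0,\qquad v_k=\nabla^\perp\psi_k, &\qquad (t,x)\in\R^+\times\R^2,\\[1mm]
\omega_k=\Delta\psi_k+(-\delta)^{k-1}\lambda^2(\psi_2-\psi_1), &\qquad k\in\{1,2\},\\[1mm]
\omega_k|_{t=0}=\omega_{k,0},
\end{array}
\right.
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. The constant $\delta>0$ is the ratio of the thicknesses of the layers and $\lambda\geq0$ measures their coupling; see \cite{PZF} for the physical background. Our purpose is to simplify the proofs of the two main theorems of Hassainia and Houamed \cite{HH}. Numbered statements of \cite{HH} refer to its arXiv version.

We begin with the Cauchy problem. As in \cite{HH}, the velocities $v=(v_1,v_2)$ are recovered from $\omega=(\omega_1,\omega_2)$ by the Biot--Savart law $v=\K*\omega$, which is recalled in Section \ref{sec:kernel}.

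\begin{defin}[Weak solutions]
A pair $\omega\in L^\infty_{\rm loc}(\R^+;L^1\cap L^\infty(\R^2))$ is a weak solution of \eqref{EQ} if, for all $t\geq0$, $k\in\{1,2\}$ and $\varphi\in C^1_c([0,t]\times\R^2)$,
\begin{equation}\label{weak}
\int_{\R^2}\omega_k(t)\varphi(t)\,dx-\int_{\R^2}\omega_{k,0}\,\varphi(0)\,dx=\int_0^t\!\!\int_{\R^2}\omega_k\,(\partial_s\varphi+v_k\cdot\nabla\varphi)\,dx\,ds .
\end{equation}
\end{defin}

For the Euler equations, well-posedness in this class is Yudovich's theorem \cite{Y}. Besides the original energy method, there are proofs that compare the flows of two log-Lipschitz velocities \cite{MP,L,CS}. The approach of Crippa and Stefani \cite{CS} was carried over to \eqref{EQ} in \cite[Theorem 1.1]{HH}, with the following outcome.

\begin{thm}[Well-posedness]\label{Thm:1}
Let $\omega_{1,0},\omega_{2,0}\in L^1\cap L^\infty(\R^2)$. Then \eqref{EQ} has exactly one global weak solution. It belongs to $C(\R^+;L^p(\R^2))$ for all $p\in[1,\infty)$, and
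\[
\norm{\omega_k(t)}_{L^q}=\norm{\omega_{k,0}}_{L^q}\qquad\text{for all } t\geq0,\ q\in[1,\infty],\ k\in\{1,2\}.
\]
\end{thm}

Our proof uses neither the flow of a non-Lipschitz field, nor Osgood's lemma, nor a theorem identifying weak and Lagrangian solutions. We estimate the difference of two weak solutions directly in the Kantorovich--Rubinstein norm, which Dobrushin \cite{D} used for Lipschitz kernels. The other ingredients are also classical: a log-Lipschitz field is within $O(\eps)$ of a field with Lipschitz constant $O(|\log\eps|)$, and solutions can be built by time stepping (compare \cite{MP,CS}).

We turn to rotating patches. A pair of bounded $C^1$ domains $(D_1,D_2)$ is a \emph{V-state} with angular velocity $\Omega$ if the stream functions of $(\mathds 1_{D_1},\mathds 1_{D_2})$ satisfy
\begin{equation}\label{Vstate}
(\nabla^\perp\psi_k-\Omega x^\perp)\cdot\vec n_k=0\quad\text{on }\partial D_k,\qquad k\in\{1,2\},
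\end{equation}
where $\vec n_k$ is the normal vector. By the divergence theorem, $\omega_k(t)=\mathds 1_{e^{\ii\Omega t}D_k}$ is then a weak solution. As in \cite{HH}, \emph{$m$-fold symmetric} means invariant under the rotation of angle $2\pi/m$.

For the Euler equations, V-states near the disc were computed by Deem and Zabusky \cite{DZ} and constructed by Burbea \cite{B} and by Hmidi, Mateu and Verdera \cite{HMV}. The usual proof applies the Crandall--Rabinowitz theorem to \eqref{Vstate}, seen as a map from $C^{1+\alpha}$ to $C^\alpha$. This is the route of \cite{HH}, of the general theory in \cite{HXX}, and of the recent accounts \cite{G,H}. Much of the work then goes into singular integral estimates and into the range of the linearized operator. The next theorem contains \cite[Theorem 1.3]{HH}, where $\delta\geq1$ is assumed. A more detailed form is Theorem \ref{Thm:3} below.

\begin{thm}[Rotating patches]\label{Thm:2}
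Let $\delta,\lambda>0$, $m\in\N^*$ and $0<b_2\leq b_1$. Assume that
\begin{itemize}
\item either $b_2\neq b_1$ and $m$ is sufficiently large,
\item or $b_2\notin S_{m,b_1}$, where $S_{m,b_1}$ is a certain finite subset of $(0,b_1)$.
\end{itemize}
Then two curves of $m$-fold symmetric pairs of simply connected V-states bifurcate from
\[
\omega_1=\mathds 1_{\{|x|<b_1\}},\qquad\omega_2=\mathds 1_{\{|x|<b_2\}},
\]
at two distinct angular velocities $\Omega_m^-<\Omega_m^+$. The boundaries are $C^{1+\alpha}$ for all $\alpha\in(0,1)$.
\end{thm}

\begin{rem}
The numbers $\Omega_m^\pm$ are those of \cite{HH}. We do not need the condition $\delta\geq(b_2/b_1)^2$ of \cite[Theorem 4.1]{HH}. Exchanging the layers replaces $(\delta,\lambda^2)$ by $(\delta^{-1},\delta\lambda^2)$, so the case $b_1<b_2$ is covered too.
\end{rem}

\begin{rem}\label{rem:intro}
Our set $S_{m,b_1}$ is not the one written in \cite[Theorem 4.1]{HH}, which is defined through collisions of eigenvalues. The collisions that affect $m$-fold functions are $\Omega_m^+=\Omega_N^-$, with $N$ a multiple of $m$. Contrary to an assertion in the proof of \cite[Proposition 4.7]{HH}, they can occur for infinitely many $b_2$ (see Section \ref{sec:end}). They must therefore be treated and cannot be excluded. At such a collision, our second curve is $m$-fold symmetric because it is $N$-fold symmetric. In all other cases both curves are tangent to the mode $\cos m\theta$, as in \cite{HH}.
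\end{rem}

The main simplification is to integrate \eqref{Vstate} once and to solve the resulting equation for \emph{continuous} boundaries. Differentiability of the functional then comes from dominated convergence. Smoothness of the boundaries comes at the end, because they are noncritical level sets.

We take the kernel, the parametrization of the boundaries and the dispersion matrix from \cite{HH}. Stream function formulations appear, in H\"older spaces, in \cite{HMW,GHM}, and self-adjointness is exploited in \cite{GHM}. Reading regularity off a level set is customary for patches built by variational methods, as in \cite{CJS}. Reducing a kernel by imposing more symmetry is a standard device of equivariant bifurcation theory \cite{GSS}.

\subsubsection*{Structure of the paper}
Section \ref{sec:tools} lists the classical facts that we use. Theorem \ref{Thm:1} is proved in Section \ref{sec:weak} and Theorem \ref{Thm:2} in Section \ref{sec:V}. Section \ref{sec:end} comments on collisions and is not needed for the proofs.

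\section{Functional tools}\label{sec:tools}

We identify $\R^2$ with $\mathbb C$ and write $\T=\R/2\pi\mathbb Z$. The notation $\lesssim$ hides constants that may depend on the fixed parameters. We set $\mu\bydef\lambda\sqrt{1+\delta}$.

\subsection{Bessel functions and radial Green functions}
We use only textbook properties of the modified Bessel functions \cite[Sections 9.6 and 9.7]{AS}. For $n\geq0$, the functions $I_n$ and $K_n$ are positive on $(0,\infty)$, solve $x(xy')'=(n^2+x^2)y$, and satisfy $x(I_n'K_n-I_nK_n')=1$. The function $K_n$ and its derivatives decay exponentially at infinity. Moreover,
\begin{equation}\label{series}
x^{-n}I_n(x)\quad\text{and}\quad x^n\big(K_n(x)+(-1)^nI_n(x)\log x\big)\quad\text{are entire functions.}
\end{equation}

Let $\mu>0$. For $n\geq1$ and $\rho,b>0$, put $\rho_<=\min(\rho,b)$, $\rho_>=\max(\rho,b)$ and
\[
g_n^0(\rho,b)\bydef\frac1{2n}\Big(\frac{\rho_<}{\rho_>}\Big)^n,\qquad g_n^\mu(\rho,b)\bydef I_n(\mu\rho_<)K_n(\mu\rho_>).
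\]
The differential equation and the Wronskian show that $g=g_n^\kappa(\cdot,b)$ solves
\begin{equation}\label{green}
-(\rho g')'+\Big(\frac{n^2}\rho+\kappa^2\rho\Big)g=\boldsymbol\delta_b\quad\text{on }(0,\infty),\qquad\kappa\in\{0,\mu\},
\end{equation}
where $\boldsymbol\delta_b$ is the Dirac mass at $b$. The power series of the logarithm and the addition formula for $K_0$ \cite[p.~361]{W} give
\begin{equation}\label{fourier}
\begin{aligned}
-\frac1{2\pi}\int_0^{2\pi}\log|\rho-be^{\ii\tau}|\cos n\tau\,d\tau&=g_n^0(\rho,b),\\
\frac1{2\pi}\int_0^{2\pi}K_0\big(\mu|\rho-be^{\ii\tau}|\big)\cos n\tau\,d\tau&=g_n^\mu(\rho,b).
\end{aligned}
\end{equation}

\subsection{The kernel and its truncation}\label{sec:kernel}
The matrices
\[
P_+\bydef\frac1{1+\delta}\begin{pmatrix}\delta&1\\ \delta&1\end{pmatrix},\qquad
P_-\bydef\frac1{1+\delta}\begin{pmatrix}1&-1\\-\delta&\delta\end{pmatrix}
\]
are complementary orthogonal projections for the scalar product
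\[
\langle c,\tilde c\rangle\bydef\delta c_1\tilde c_1+c_2\tilde c_2 .
\]
The second line of \eqref{EQ} reads $\omega=(\Delta-\mu^2P_-)\psi$. Its fundamental solution is the matrix
\[
G(x)\bydef\frac1{2\pi}\Big(\log|x|\,P_+-K_0(\mu|x|)\,P_-\Big),
\]
to be replaced by $\frac1{2\pi}\log|x|\id$ if $\lambda=0$. The Biot--Savart law is
\[
v_k=(\K*\omega)_k=\sum_{j}\K_{kj}*\omega_j,\qquad\K_{kj}\bydef\nabla^\perp G_{kj}.
\]
By \eqref{series} and the decay of $K_0$, we have $|\K(x)|\lesssim|x|^{-1}$ and $|\nabla\K(x)|\lesssim|x|^{-2}$.

Fix a smooth radial function $\chi$ with $0\leq\chi\leq1$, equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$. For $0<\eps\leq\frac13$, set $\K^\eps\bydef\chi(\cdot/\eps)\K$. Each entry of $\K^\eps$ is $x^\perp$ times a radial function, hence is divergence free.

\begin{lem}\label{lem:kernel}
Let $f\in L^1\cap L^\infty(\R^2)$. Then $\K^\eps*f$ is of class $C^1$ and, entry by entry,
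\begin{align}
\norm{\K*f}_{L^\infty}+\norm{\K^\eps*f}_{L^\infty}&\lesssim\norm f_{L^1}^{1/2}\norm f_{L^\infty}^{1/2},\label{K1}\\
\norm{(\K-\K^\eps)*f}_{L^\infty}&\lesssim\eps\norm f_{L^\infty},\label{K2}\\
\norm{\nabla\K^\eps*f}_{L^\infty}&\lesssim|\log\eps|\norm f_{L^1\cap L^\infty},\label{K3}\\
\norm{\K*f}_{C^\alpha}&\lesssim_\alpha\norm f_{L^1\cap L^\infty},\qquad0<\alpha<1.\label{K4}
\end{align}
\end{lem}

\begin{proof}
For every $R>0$ we have $\int|y|^{-1}|f(x-y)|\,dy\leq2\pi R\norm f_{L^\infty}+R^{-1}\norm f_{L^1}$. Optimizing in $R$ gives \eqref{K1}. The bound \eqref{K2} follows from $\norm{\K-\K^\eps}_{L^1}\lesssim\eps$. For \eqref{K3}, use $|\nabla\K^\eps(y)|\lesssim|y|^{-2}\mathds 1_{\{|y|\geq\eps\}}$ and split the integral at $|y|=1$. Finally, \eqref{K4} follows from the first three bounds, with $\eps=|x-x'|$ when two points $x,x'$ are at distance at most $\frac13$.
\end{proof}

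\subsection{The Crandall--Rabinowitz theorem}
The following statement is \cite[Theorem 1.7]{CR} for the map $(\Omega,r)\mapsto\Omega r-\mathcal N(r)$.

\begin{thm}\label{CR}
Let $X$ be a Banach space and let $\mathcal N$ be a $C^1$ map from a neighborhood of $0\in X$ to $X$, with $\mathcal N(0)=0$. Suppose that $\Omega_*-d\mathcal N(0)$ is Fredholm of index zero, and that its kernel is spanned by a vector $h$ lying outside its range. Then there is a continuous curve $s\mapsto(\Omega(s),r(s))\in\R\times X$, defined near $s=0$, such that
\[
\mathcal N(r(s))=\Omega(s)r(s),\qquad\Omega(0)=\Omega_*,\qquad r(s)=sh+o(s).
\]
It contains all solutions of $\mathcal N(r)=\Omega r$ near $(\Omega_*,0)$ with $r\neq0$.
\end{thm}

\section{Weak solutions}\label{sec:weak}

This section proves Theorem \ref{Thm:1}. By \eqref{K1}, the velocity of a weak solution is bounded on each interval $[0,T]$. Taking $\varphi\in C^1_c(\R^2)$ independent of time in \eqref{weak}, we obtain
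\begin{equation}\label{lip}
\Big|\int\big(\omega_k(t)-\omega_k(s)\big)\varphi\,dx\Big|\leq C|t-s|\norm{\nabla\varphi}_{L^\infty},\qquad s,t\in[0,T].
\end{equation}
Consequently, the $L^1\cap L^\infty$ bound holds at every time, and $\omega$ is weakly continuous in $L^p$ for $1<p<\infty$.

\subsection{Existence}
Set $\omega^\eps(0)=\omega_0$. For $n=0,1,\dots$, define $\omega_k^\eps$ on $[n\eps,(n+1)\eps]$ by transporting $\omega_k^\eps(n\eps)$ along the time-independent field $v_k^\eps=(\K^\eps*\omega^\eps(n\eps))_k$. This field is $C^1$, Lipschitz and divergence free, so all the $L^q$ norms of $\omega_k^\eps$ are conserved. By \eqref{K1}, $v^\eps$ is uniformly bounded. Thus $(\omega^\eps,v^\eps)$ satisfies \eqref{weak}, and it satisfies \eqref{lip} uniformly in $\eps$.

The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence $\eps\to0$ and a limit $\omega$ such that $\omega^\eps(t_\eps)\rightharpoonup\omega(t)$ in $L^p$, $1<p<\infty$, whenever $t_\eps\to t$. Since $\K\in L^{3/2}+L^3$, this and \eqref{K2} show that $v^\eps\to\K*\omega$ at every point $(t,x)$. By dominated convergence, $v_k^\eps\cdot\nabla\varphi\to v_k\cdot\nabla\varphi$ in $L^2(\R^2)$ at each time, and we can pass to the limit in \eqref{weak}. Hence $\omega$ is a global weak solution. Lower semicontinuity gives
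\begin{equation}\label{decrease}
\norm{\omega_k(t)}_{L^q}\leq\norm{\omega_{k,0}}_{L^q},\qquad t\geq0,\ q\in[1,\infty].
\end{equation}

\subsection{Uniqueness}
Let $\omega$ and $\widetilde\omega$ be weak solutions on $[0,T]$ with the same data, and let $v,\widetilde v$ be their velocities. Below, $C$ depends only on $\delta$, $\lambda$ and the $L^1\cap L^\infty$ bounds of the two solutions. Put $f=\omega-\widetilde\omega$ and
\[
d(t)\bydef\sum_{k=1}^2\sup\Big\{\int f_k(t)\varphi\,dx:\ \varphi\in C^1_c(\R^2),\ \norm{\nabla\varphi}_{L^\infty}\leq1\Big\}.
\]
By \eqref{lip}, $d$ is finite and continuous. Since $f_k(t)\in L^1$, multiplying by $1-\chi(\cdot/R)$ and letting $R\to\infty$ shows that
\begin{equation}\label{dual}
\Big|\int f_k(t)\varphi\,dx\Big|\leq d(t)\norm{\nabla\varphi}_{L^\infty}\qquad\text{for every bounded }\varphi\in C^1(\R^2).
\end{equation}

Let $\ell=|\log\eps|\geq1$ and $w=\K^\eps*\omega$. Both $w$ and $\nabla w$ are continuous in $(t,x)$, because $\K^\eps,\nabla\K^\eps\in L^3$ and $\omega$ is weakly continuous in $L^{3/2}$. Also $|w|\leq C$ and $|\nabla w|\leq C\ell$. In the sense of \eqref{weak},
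\begin{equation}\label{diff}
\partial_tf_k+\operatorname{div}(w_kf_k)=\operatorname{div}J_k,\qquad J_k\bydef(w_k-v_k)\omega_k+(\widetilde v_k-w_k)\widetilde\omega_k .
\end{equation}

We first bound $J_k$. As $\widetilde v-w=(\K-\K^\eps)*\widetilde\omega-\K^\eps*f$, the estimate \eqref{K2} gives
\[
\norm{J_k}_{L^1}\leq C\eps+\norm{\widetilde\omega_k\,(\K^\eps*f)_k}_{L^1}.
\]
For a suitable vector field $H$ with $|H|\leq|\widetilde\omega_k|$, the last norm equals
\[
\int H\cdot(\K^\eps*f)_k\,dx=\sum_j\int f_j(y)\Big(\int\K^\eps_{kj}(x-y)\cdot H(x)\,dx\Big)dy .
\]
By Lemma \ref{lem:kernel}, the inner integral is a bounded $C^1$ function of $y$ whose gradient is at most $C\ell$. Therefore \eqref{dual} yields $\norm{J_k(t)}_{L^1}\leq C\big(\eps+\ell\,d(t)\big)$.

Now fix $t$ and $\varphi_0\in C^1_c(\R^2)$ with $|\nabla\varphi_0|\leq1$. Let $\varphi\in C^1_c([0,t]\times\R^2)$ solve $\partial_s\varphi+w_k\cdot\nabla\varphi=0$ with $\varphi(t)=\varphi_0$. It is the composition of $\varphi_0$ with the flow of $w_k$, so $|\nabla\varphi(s)|\leq e^{C\ell(t-s)}$. Testing \eqref{diff} with $\varphi$ gives $\int f_k(t)\varphi_0=-\int_0^t\int J_k\cdot\nabla\varphi$, and hence
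\[
d(t)\leq C\int_0^te^{C\ell(t-s)}\big(\eps+\ell\,d(s)\big)\,ds .
\]
The function $y(t)=e^{-C\ell t}d(t)$ thus satisfies $y(t)\leq\eps+C\ell\int_0^ty$. By Gronwall's lemma,
\[
d(t)\leq\eps\,e^{2C\ell t}=\eps^{1-2Ct}.
\]
Letting $\eps\to0$, we find $f(t)=0$ for $t<1/(2C)$. Finitely many repetitions cover $[0,T]$.

\subsection{Conservation of norms and continuity in time}
Fix $t>0$. The function $s\mapsto-\omega(t-s)$ is a weak solution on $[0,t]$ with data $-\omega(t)$. By uniqueness it obeys \eqref{decrease}, which at $s=t$ reads $\norm{\omega_{k,0}}_{L^q}\leq\norm{\omega_k(t)}_{L^q}$. So all the norms are conserved.

Weak continuity and conservation of the $L^2$ norm imply continuity in $L^2$. For any ball $B$, it follows that, as $s\to t$,
\[
\norm{\omega_k(s)}_{L^1(B^c)}=\norm{\omega_{k,0}}_{L^1}-\norm{\omega_k(s)}_{L^1(B)}\longrightarrow\norm{\omega_k(t)}_{L^1(B^c)}.
\]
Hence $\limsup_{s\to t}\norm{\omega_k(s)-\omega_k(t)}_{L^1}\leq2\norm{\omega_k(t)}_{L^1(B^c)}$, which is arbitrarily small. This gives continuity in $L^1$, and interpolation with the $L^\infty$ bound gives continuity in $L^p$ for $p<\infty$. Theorem \ref{Thm:1} is proved.\qed

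\section{Rotating solutions}\label{sec:V}

Fix $\delta,\lambda>0$ and $0<b_2\leq b_1$. For $r=(r_1,r_2)$ in the ball $\mathcal V\bydef\{r\in C(\T)^2:\norm r_{L^\infty}<b_2^2/4\}$, define
\[
R_k^r\bydef\sqrt{b_k^2+2r_k},\qquad z_k^r(\theta)\bydef R_k^r(\theta)e^{\ii\theta},\qquad D_k^r\bydef\{\rho e^{\ii\theta}:0\leq\rho<R_k^r(\theta)\}.
\]
The domains $D_k^r$ are star-shaped, hence simply connected, and $b_2/2\leq R_k^r\leq2b_1$.

For $n\geq1$, let $Q_n$ be the matrix with entries $g_n^0(b_k,b_j)(P_+)_{kj}+g_n^\mu(b_k,b_j)(P_-)_{kj}$. Explicitly,
\begin{equation}\label{Qn}
Q_n=\frac1{1+\delta}\begin{pmatrix}\frac\delta{2n}+(I_nK_n)(\mu b_1)&\gamma_n\\[1mm] \delta\gamma_n&\frac1{2n}+\delta(I_nK_n)(\mu b_2)\end{pmatrix},
\end{equation}
where $\gamma_n\bydef\frac1{2n}(b_2/b_1)^n-I_n(\mu b_2)K_n(\mu b_1)$. We also set
\begin{equation}\label{uk}
u_k\bydef\frac1{b_k}\sum_{j}(Q_1)_{kj}\,b_j,\qquad U\bydef\operatorname{diag}(u_1,u_2).
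\end{equation}
The matrix $U-Q_n$ is self-adjoint for $\langle\cdot,\cdot\rangle$, and we denote its eigenvalues by $\Omega_n^-\leq\Omega_n^+$. These are the angular velocities of \cite{HH}, whose matrix $M_n(\Omega)$ equals $\Omega-U+Q_n$.

Let $X_n$ be the Banach space of pairs of continuous, even, $2\pi/n$-periodic functions with zero mean, with the uniform norm. By a \emph{branch of mode $n$} starting at $\Omega_*$, we mean a curve $s\mapsto(\Omega(s),r(s))\in\R\times X_n$, defined near $s=0$, with the following properties:
\begin{itemize}
\item it is continuous with values in $\R\times C^{1+\alpha}(\T)^2$ for every $\alpha\in(0,1)$;
\item $(D_1^{r(s)},D_2^{r(s)})$ is a V-state with angular velocity $\Omega(s)$;
\item $\Omega(0)=\Omega_*$ and $r(s)=s\,c\cos n\theta+o(s)$ in $X_n$, for some $c\in\R^2$ with $c_1c_2\neq0$.
\end{itemize}
Since $X_N\subset X_m$ when $m$ divides $N$, Theorem \ref{Thm:2} is contained in the next statement.

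\begin{thm}\label{Thm:3}
Let $m\in\N^*$. Then $\Omega_m^-<\Omega_m^+$, and the following hold.
\begin{enumerate}
\item A branch of mode $m$ starts at $\Omega_m^-$.
\item If $\Omega_m^+\neq u_1$, a branch starts at $\Omega_m^+$. Its mode is $m$, unless $\Omega_m^+=\Omega_N^-$ for some multiple $N$ of $m$, in which case its mode is $N$.
\item If $b_2<b_1$ and $m$ is large enough, a branch of mode $m$ starts at $\Omega_m^+$.
\item The set $S_{m,b_1}\bydef\{b_2\in(0,b_1]:\Omega_m^+=u_1\}$ is finite and does not contain $b_1$.
\end{enumerate}
\end{thm}

\subsection{The boundary equation}
For $r\in\mathcal V$, let
\[
\psi^r\bydef G*(\mathds 1_{D_1^r},\mathds 1_{D_2^r}),\qquad\Phi_k(r)\bydef\psi_k^r\circ z_k^r,\qquad\mathcal N(r)\bydef\Phi(r)-\frac1{2\pi}\int_0^{2\pi}\Phi(r)\,d\theta .
\]
By \eqref{K4}, $\psi^r$ is of class $C^1$. Since $G$ is radial, $\mathcal N$ maps $\mathcal V\cap X_m$ into $X_m$, and $\mathcal N(0)=0$.

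On $\partial D_k^r$, the function $\psi_k^r-\frac\Omega2|x|^2$ equals $\Phi_k(r)-\Omega r_k-\frac\Omega2b_k^2$. For $r\in\mathcal V\cap X_m$, it is therefore constant on $\partial D_k^r$, for both values of $k$, if and only if
\begin{equation}\label{main}
\mathcal N(r)=\Omega r .
\end{equation}
When $r$ is $C^1$, this is equivalent to \eqref{Vstate}.

\subsection{Differentiability and linearization}

\begin{lem}\label{lem:C1}
The map $\Phi:\mathcal V\to C(\T)^2$ is of class $C^1$.
\end{lem}

\begin{proof}
For $p,q\in\mathcal V$, define linear operators by
\begin{align*}
(A(p,q)h)_k(\theta)&\bydef\frac{\partial_\rho\psi_k^p(z_k^q(\theta))}{R_k^q(\theta)}\,h_k(\theta),\\
(B(p,q)h)_k(\theta)&\bydef\sum_j\int_0^{2\pi}G_{kj}\big(R_k^p(\theta)-R_j^q(\theta+\tau)e^{\ii\tau}\big)\,h_j(\theta+\tau)\,d\tau,
\end{align*}
where $\partial_\rho$ is the radial derivative. For $r,r+h\in\mathcal V$, split
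\[
\Phi_k(r+h)-\Phi_k(r)=\big[\psi_k^r(z_k^{r+h})-\psi_k^r(z_k^r)\big]+(\psi_k^{r+h}-\psi_k^r)(z_k^{r+h}).
\]
The bracket is the integral of $\partial_\rho\psi_k^r$ along a radial segment. The last term is a sum of integrals over the regions between $\partial D_j^r$ and $\partial D_j^{r+h}$, which we write in polar coordinates. In both, substitute $\rho=R^{r+th}$, so that $\rho\,d\rho=h\,dt$. This gives
\[
\Phi(r+h)-\Phi(r)=\int_0^1\big[A(r,r+th)+B(r+h,r+th)\big]h\,dt .
\]
It thus suffices to show that $A$ and $B$ are bounded operators on $C(\T)^2$ that depend continuously on $(p,q)$ in operator norm. Then $\Phi$ is $C^1$, with $d\Phi(r)=A(r,r)+B(r,r)$.

The symmetric difference of $D_j^p$ and $D_j^{\tilde p}$ has area $\int|p_j-\tilde p_j|\,d\theta$. Hence \eqref{K1} gives
\begin{equation}\label{gradcont}
\|\nabla\psi^p-\nabla\psi^{\tilde p}\|_{L^\infty}\lesssim\norm{p-\tilde p}_{L^\infty}^{1/2}.
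\end{equation}
Together with \eqref{K4}, this settles the case of $A$.

For $B$, we use the identity
\[
|R-\widetilde Re^{\ii\tau}|^2=(R-\widetilde R)^2+4R\widetilde R\sin^2(\tau/2).
\]
It shows that the kernel of $B$ is bounded by the integrable function $C(1+|\log\sin(\tau/2)|)$, uniformly in $(p,q,\theta)$. For each $\tau\in(0,2\pi)$, the kernel is continuous in $(p,q,\theta)$. By dominated convergence, it is a continuous function of $(p,q,\theta)$ with values in $L^1(d\tau)$. As $\theta$ ranges over a compact set, the continuity in $(p,q)$ is uniform in $\theta$, which is what we needed.
\end{proof}

\begin{lem}\label{lem:lin}
We have $\partial_\rho\psi_k^0=b_ku_k$ on the circle $|x|=b_k$. On $X_m$, the differential of $\mathcal N$ at $0$ is $U-\mathcal Q$, where $\mathcal Q$ is a compact operator that multiplies the $n$-th cosine coefficient by $Q_n$.
\end{lem}

\begin{proof}
The operator $\mathcal Q\bydef-B(0,0)$ is the convolution with the even integrable kernel $-G_{kj}(b_k-b_je^{\ii\tau})$, so it preserves $X_m$. It is compact, since the kernel can be approximated in $L^1$ by trigonometric polynomials. Its multiplier is $Q_n$, by \eqref{fourier}. Next, $\psi^0$ is radial, and the divergence theorem gives
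\[
\partial_{1}\psi_k^0(b_k,0)=-\sum_jb_j\int_0^{2\pi}G_{kj}(b_k-b_je^{\ii\tau})\cos\tau\,d\tau=\sum_j(Q_1)_{kj}b_j=b_ku_k .
\]
Hence $A(0,0)=U$.
\end{proof}

\subsection{Spectral analysis}

\begin{prop}\label{prop:spec}
The following hold.
\begin{enumerate}
\item For all $n\geq1$, we have $\gamma_n>0$ and $\Omega_n^-<\Omega_n^+$.
\item If $b_2<b_1$ then $u_1<\frac12<u_2$. If $b_2=b_1$ then $u_1=u_2=\frac12$.
\item The sequences $(\Omega_n^-)$ and $(\Omega_n^+)$ increase strictly, to $u_1$ and $u_2$ respectively.
\item The set $S_{m,b_1}$ is finite and does not contain $b_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{green}, the function $y=g_n^0(\cdot,b_1)-g_n^\mu(\cdot,b_1)$ is $C^2$ on $(0,\infty)$ and solves
\[
-(\rho y')'+\frac{n^2}\rho y=\mu^2\rho\,g_n^\mu(\rho,b_1)>0 .
\]
It tends to $0$ at both ends and cannot attain a nonpositive minimum, so it is positive. In particular $\gamma_n=y(b_2)>0$. The self-adjoint matrix $U-Q_n$ is therefore not scalar, and its eigenvalues are distinct.

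\smallskip
(2) The formula for $G$ gives
\[
\zeta\bydef\psi_2^0-\psi_1^0=\frac1{2\pi}K_0(\mu|\cdot|)*\mathds 1_{\{b_2<|x|<b_1\}} .
\]
This function is positive if $b_2<b_1$, and zero if $b_2=b_1$. By \eqref{EQ}, we have $\Delta\psi_1^0=1-\lambda^2\zeta$ in $D_1^0$ and $\Delta\psi_2^0=1+\delta\lambda^2\zeta$ in $D_2^0$. By Lemma \ref{lem:lin} and the divergence theorem, $2u_k$ is the average of $\Delta\psi_k^0$ over $D_k^0$. The claim follows.

\smallskip
(3) Fix $c\in\R^2\setminus\{0\}$ and let $e_1,e_2$ be the canonical basis. Define
\[
f_n(\rho)\bydef\sum_jc_j\big(g_n^0(\rho,b_j)P_++g_n^\mu(\rho,b_j)P_-\big)e_j .
\]
The $k$-th component of $f_n(b_k)$ is $(Q_nc)_k$. By \eqref{green},
\[
-(\rho f_n')'+\Big(\frac{n^2}\rho+\mu^2\rho P_-\Big)f_n=\sum_jc_j\boldsymbol\delta_{b_j}e_j ,
\]
so that $f_n\not\equiv0$. Consider the symmetric nonnegative form
\[
E_n(f,g)\bydef\int_0^\infty\Big(\rho\langle f',g'\rangle+\frac{n^2}\rho\langle f,g\rangle+\mu^2\rho\langle P_-f,P_-g\rangle\Big)d\rho .
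\]
The functions $f_l$ and $\rho f_l'$ are $O(\rho)$ at zero and $O(\rho^{-1})$ at infinity, and $P_-f_l$ decays exponentially. We may thus integrate by parts and obtain
\[
E_n(f_n,f_l)=\langle c,Q_lc\rangle\bydef a_l\qquad\text{for all }n,l\geq1 .
\]
Since $E_n(f_{n+1},f_{n+1})<E_{n+1}(f_{n+1},f_{n+1})=a_{n+1}$, we deduce that
\[
0\leq E_n(f_n-f_{n+1},f_n-f_{n+1})<a_n-2a_{n+1}+a_{n+1}=a_n-a_{n+1}.
\]
In other words, $Q_n-Q_{n+1}$ is positive definite. The numbers $\Omega_n^\pm$ are the extreme values of $\langle c,(U-Q_n)c\rangle$ on $\{\langle c,c\rangle=1\}$, so they increase strictly. Finally, $Q_n\to0$ by \eqref{fourier} and the Riemann--Lebesgue lemma, and (2) identifies the limits.

\smallskip
(4) The set $S_{m,b_1}$ consists of zeros of
\[
\phi(b_2)\bydef\det(u_1-U+Q_m)=(Q_m)_{11}\big(u_1-u_2+(Q_m)_{22}\big)-\frac{\delta\gamma_m^2}{(1+\delta)^2}.
\]
At $b_2=b_1$, (2) and (3) give $\Omega_m^\pm<u_1$, so $\phi(b_1)>0$. Now $(Q_m)_{11}$ does not depend on $b_2$, and $\gamma_n/b_2$ is an entire function of $b_2$. Hence \eqref{series}, \eqref{Qn} and \eqref{uk} show that
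\[
\phi(b_2)=b_2^{\,l}\big(\phi_1(b_2)+\phi_2(b_2)\log b_2\big),
\]
with $\phi_1,\phi_2$ entire and $l\geq0$ chosen so that they do not both vanish at $0$. The right-hand side is analytic on $(0,\infty)$ and not identically zero, so its zeros in $(0,b_1]$ can accumulate only at $0$. They do not: as $b_2\to0$, the parenthesis tends to $\pm\infty$ if $\phi_2(0)\neq0$, and to $\phi_1(0)\neq0$ otherwise.
\end{proof}

\subsection{Bifurcation and proof of Theorem \ref{Thm:3}}

\begin{prop}\label{prop:bif}
Let $\Omega_*\in\{\Omega_m^-,\Omega_m^+\}$. Assume that $\Omega_*\notin\{u_1,u_2\}$ and that $\Omega_*\neq\Omega_n^\pm$ for $n=2m,3m,\dots$ Then a branch of mode $m$ starts at $\Omega_*$.
\end{prop}

\begin{proof}
We apply Theorem \ref{CR} in $X_m$. By Lemma \ref{lem:lin},
\[
\Omega_*-d\mathcal N(0)=(\Omega_*-U)+\mathcal Q
\]
is an invertible matrix plus a compact operator, so it is Fredholm of index zero. It multiplies the $n$-th cosine coefficient by $\Omega_*-U+Q_n$. Its kernel is therefore spanned by $c\cos m\theta$, where $c$ spans the kernel of $M\bydef\Omega_*-U+Q_m$. Both entries of $c$ are nonzero, because $\gamma_m\neq0$. If $c\cos m\theta$ were in the range, we would have $c=M\tilde c$ for some $\tilde c$, and then $\langle c,c\rangle=\langle Mc,\tilde c\rangle=0$, which is absurd. We thus obtain a continuous curve of solutions $(\Omega(s),r(s))\in\R\times X_m$ of \eqref{main}, with the required expansion.

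It remains to prove regularity. Write $R_k=R_k^{r(s)}$ and
\[
\Psi_k(\rho,\theta)\bydef\psi_k^{r(s)}(\rho e^{\ii\theta})-\tfrac12\Omega(s)\rho^2 .
\]
By \eqref{K4}, $\nabla\Psi_k$ is bounded in $C^\alpha([0,2b_1]\times\T)$ uniformly in $s$, for each $\alpha\in(0,1)$. By \eqref{gradcont} and Lemma \ref{lem:lin},
\[
\partial_\rho\Psi_k(R_k(\theta),\theta)\longrightarrow b_k(u_k-\Omega_*)\neq0\qquad\text{as }s\to0,
\]
uniformly in $\theta$. The function $R_k$ is continuous, and $\Psi_k(R_k(\theta),\theta)$ is constant by \eqref{main}. For small $s$, the implicit function theorem therefore shows that $R_k$ is $C^1$, with
\[
R_k'(\theta)=-\frac{\partial_\theta\Psi_k}{\partial_\rho\Psi_k}\big(R_k(\theta),\theta\big).
\]
This formula bounds $R_k'$ first in $L^\infty$ and then in $C^\alpha$. So \eqref{Vstate} holds, and $r(s)$ is bounded in $C^{1+\alpha}$ for every $\alpha<1$. As the curve is continuous in the uniform norm, interpolation shows that it is continuous in each of these spaces.
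\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:3}]
We use Proposition \ref{prop:spec}, which already contains (4) and the inequality $\Omega_m^-<\Omega_m^+$.

For $n>m$, we have $\Omega_m^-<\Omega_n^-<\Omega_n^+$ and $\Omega_m^-<u_1\leq u_2$. Proposition \ref{prop:bif} gives (1).

Next, $\Omega_m^+<\Omega_n^+<u_2$ for $n>m$. Suppose that $\Omega_m^+\neq u_1$. If $\Omega_m^+\neq\Omega_N^-$ for all multiples $N$ of $m$, Proposition \ref{prop:bif} gives a branch of mode $m$. If $\Omega_m^+=\Omega_N^-$ for such an $N$, we apply (1) with $N$ in place of $m$. This proves (2).

Finally, let $b_2<b_1$. Then $\Omega_m^+\to u_2>u_1$. For large $m$ we thus have $\Omega_m^+>u_1>\Omega_N^-$ for all $N$, and (3) follows from (2).
\end{proof}

\begin{rem}
By \eqref{uk}, the matrix $U-Q_1$ annihilates $(b_1,b_2)$. Its trace is positive because $\gamma_1>0$, so $\Omega_1^-=0$. By the last assertion of Theorem \ref{CR}, the branch starting at $\Omega_1^-$ consists of common translates of the two discs. The same is then true of the corresponding curve in \cite{HH}.
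\end{rem}

\section{Endnote}\label{sec:end}

We first justify Remark \ref{rem:intro}. Fix $b_1$, and take $m$ so large that $\Omega_m^+>u_1$ when $b_2=b_1/2$. When $b_2=b_1$, we have instead $\Omega_m^+<u_1=\lim_N\Omega_N^-$. For every large multiple $N$ of $m$, the continuous function $b_2\mapsto\Omega_m^+-\Omega_N^-$ is thus positive at $b_1/2$ and negative at $b_1$, so it vanishes in between. Since $(\Omega_N^-)$ is strictly increasing, different values of $N$ give different zeros. Hence infinitely many radii $b_2$ produce a collision. The same change of sign shows that $S_{m,b_1}$ is not empty for this $m$.

Collisions are nevertheless rare. For $N>m$, the function $\Omega_m^+-\Omega_N^-$ is real analytic on $\{0<b_2<b_1\}$ and continuous up to the diagonal. There it equals $\frac1{2N}-(I_mK_m)(\mu b_1)$, which is not identically zero. Its zero set therefore has measure zero. Consequently, for almost every $(b_1,b_2)$ and for all $m$, branches of mode $m$ start at both $\Omega_m^-$ and $\Omega_m^+$.

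Two questions are left open. At a collision, we do not know whether a curve with minimal period exactly $2\pi/m$ also starts at $\Omega_m^+$. For the finitely many radii in $S_{m,b_1}$, the linearized operator at $\Omega_m^+$ is not Fredholm, and we make no claim about bifurcation at that angular velocity. Even for these radii, the branches starting at $\Omega_m^-,\Omega_{2m}^-,\dots$ provide infinitely many curves of $m$-fold symmetric V-states.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{B} J. Burbea, Motions of vortex patches, \emph{Lett. Math. Phys.} 6 (1982), 1--16.

\bibitem{CJS} K. Choi, I.-J. Jeong and Y.-J. Sim, On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortex, arXiv:2406.11379.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, \emph{J. Funct. Anal.} 8 (1971), 321--340.

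\bibitem{CS} G. Crippa and G. Stefani, An elementary proof of existence and uniqueness for the Euler flow in localized Yudovich spaces, arXiv:2110.15648.

\bibitem{DZ} G. S. Deem and N. J. Zabusky, Vortex waves: stationary ``V states,'' interactions, recurrence, and breaking, \emph{Phys. Rev. Lett.} 40 (1978), 859--862.

\bibitem{D} R. L. Dobrushin, Vlasov equations, \emph{Funct. Anal. Appl.} 13 (1979), 115--123.

\bibitem{G} C. Garc\'ia, Survey on periodic vortex patches, arXiv:2607.12577.

\bibitem{GHM} C. Garc\'ia, T. Hmidi and J. Mateu, Time periodic solutions for 3D quasi-geostrophic model, arXiv:2004.01644.

\bibitem{GSS} M. Golubitsky, I. Stewart and D. G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory}, Vol. II, Springer, 1988.

\bibitem{HH} Z. Hassainia and H. Houamed, Dynamic behavior of a multilayer quasigeostrophic model: weak and time-periodic solutions, \emph{Pure Appl. Anal.} 7 (2025), no. 2, 251--297; arXiv:2309.17202.

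\bibitem{HMW} Z. Hassainia, N. Masmoudi and M. H. Wheeler, Global bifurcation of rotating vortex patches, \emph{Comm. Pure Appl. Math.} 73 (2020), 1933--1980.

\bibitem{H} T. Hmidi, Rotating vortex patches: rigidity, bifurcation, and unified structures, arXiv:2609.07895.

\bibitem{HMV} T. Hmidi, J. Mateu and J. Verdera, Boundary regularity of rotating vortex patches, \emph{Arch. Ration. Mech. Anal.} 209 (2013), 171--208.

\bibitem{HXX} T. Hmidi, L. Xue and Z. Xue, Doubly connected V-states in geophysical models: a general framework, arXiv:2504.08143.

\bibitem{L} G. Loeper, A fully non-linear version of the Euler incompressible equations: the semi-geostrophic system, arXiv:math/0504138.

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{PZF} L. M. Polvani, N. J. Zabusky and G. R. Flierl, Two-layer geostrophic vortex dynamics. Part 1. Upper-layer V-states and merger, \emph{J. Fluid Mech.} 205 (1989), 215--242.

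\bibitem{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}
\end{document}
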